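\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Bad}{\operatorname{Bad}}

\title{On the conductor and the adelic index of elliptic curves\\ with non-split Cartan level structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E$ be a non-CM elliptic curve of height $h$ whose mod-$N$ Galois image lies in the normaliser of a non-split Cartan subgroup. We prove that $E$ has very little bad reduction. Up to twist, and away from $6N$, the normalised logarithm of its conductor is $O(N^{-1/3+\varepsilon}(h+1))$, uniformly over all number fields. The proof uses a relation with positive coefficients among CM divisors on $X_{ns}^+(N)$, obtained from the Gross--Kohnen--Zagier theorem. Assuming GRH, we deduce that the adelic Galois image of every non-CM elliptic curve over $\Q$ has index $O((h+1)^{3/2+\varepsilon})$. Isogeny estimates give the exponent $2$, as does the direct use of GRH.
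\end{abstract}

\section{Introduction}

Let $E$ be an elliptic curve without potential complex multiplication over a number field $F$. We write $\rho_{E,N}$, $\rho_{E,p^\infty}$ and $\rho_E$ for its mod-$N$, $p$-adic and adelic Galois representations, and $h$ for the absolute logarithmic Weil height of $j(E)$. Serre \cite{Se72} showed that $\im\rho_E$ has finite index in $\GL_2(\widehat\Z)$. His uniformity question and Mazur's Program B ask how small this image can be.

Over $\Q$, what is left of the uniformity question concerns the modular curves $X_{ns}^+(N)$. Several small levels have been settled recently. Furio and Lombardo \cite{FL} treated $N=49$, the $7$-adic classification was then completed in \cite{NX,AZ}, and Jaswal \cite{Ja} treated $N=121$.

For general $N$, the available proofs give bounds that depend on $E$. The method of Masser and W\"ustholz \cite{MW}, as refined in \cite{Fu} and \cite[Theorem 1.2]{BFL}, gives
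\begin{equation}\label{eq:old}
[\GL_2(\widehat\Z):\im\rho_E]\ll_\varepsilon (h+1)^{2+\varepsilon}.
\end{equation}
This corresponds to $N\ll (h+1)^{1+\varepsilon}$, and the authors of \cite{BFL} regard it as essentially the limit of the existing methods. Under the generalised Riemann hypothesis (GRH), the non-surjective primes are bounded linearly in the logarithm of the conductor \cite{LV}; see also \cite{Se81}. That logarithm is typically of size $h$, so one finds the same exponent again.

An ingredient of \cite{FL}, taken from \cite{Fu}, is that the denominator of $j(E)$ is an $N$-th power. Thus the primes of potentially multiplicative reduction contribute only $O(h/N)$ to the logarithm of the conductor. This local argument says nothing about the additive primes of potentially good reduction. We control those by a global argument.

Let $\Bad(E)$ be the set of primes of $F$ at which no quadratic twist of $E$ has good reduction, and let $\omega(N)$ be the number of prime factors of $N$.

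\begin{theorem}\label{thm:cond}
Let $N>1$ be prime to $6$, let $F$ be a number field, and let $E/F$ be a non-CM elliptic curve with $\im\rho_{E,N}\subseteq C_{ns}^+(N)$. Then
\[
\frac1{[F:\Q]}\sum_{\substack{\lambda\in\Bad(E)\\ \lambda\nmid 6N}}\log\Nm\lambda\ \ll\ 8^{\omega(N)}\,\frac{h+\log N}{N^{1/3}}.
\]
The implied constant is absolute and effective.
\end{theorem}

This allows us to lower the exponent in \eqref{eq:old}.

\begin{theorem}\label{thm:index}
Assume GRH for Dedekind zeta functions. For every $\varepsilon>0$ and every non-CM elliptic curve $E/\Q$,
\[
[\GL_2(\widehat\Z):\im\rho_E]\ll_\varepsilon (h+1)^{3/2+\varepsilon}.
\]
Moreover, there is an effective constant $C_\varepsilon$ such that $\rho_{E,p}$ is surjective for all $p>C_\varepsilon(h+1)^{3/4+\varepsilon}$.
\end{theorem}

Without GRH, we show that a prime power level much larger than $h^{3/4}$ forces $E$ to have very few small ordinary primes. As usual, $a_\ell(E)$ is the trace of Frobenius.

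\begin{theorem}\label{thm:ord}
Let $N\ge 11$ be a power of a prime $p\ge5$, and let $E/\Q$ be a non-CM elliptic curve with $\im\rho_{E,N}\subseteq C_{ns}^+(N)$. The sum of $\log\ell$ over the primes $\ell\le N^{4/3}$ of good reduction with $a_\ell(E)\ne0$ is $O(h+\log N)$, with an absolute effective constant.
\end{theorem}

The proofs go as follows.
\begin{enumerate}[(1)]
\item The curve $E$ defines a point $x$ of $X_{ns}^+(N)$. At the potentially good primes counted in Theorem \ref{thm:cond}, this point meets an elliptic point. We therefore bound intersection numbers of $x$ with CM divisors.
\item Such an intersection number is at most a small explicit term minus a N\'eron--Tate pairing. This is an inequality in the style of Mumford \cite{Mu65}. For the archimedean part we use positivity of the heat kernel, an idea of Elkies \cite[Ch.~VI]{LaA}.
\item Rather than estimating the N\'eron--Tate pairings, we make them cancel. They are the coefficients of a modular form of weight $3/2$ \cite{GKZ,Bo}. On the imaginary axis, its functional equation is a Poisson formula with sign $-1$, that is, a linear relation with positive coefficients. Positivity then lets us discard terms, much as in the linear programming bounds of Cohn and Elkies \cite{CE}.
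\item Every integer multiple of an endomorphism contributes to the relation. The elliptic points therefore occur in it with weight about $N^{1/3}$, which is the saving in Theorem \ref{thm:cond}.
\end{enumerate}
Section \ref{s:prelim} contains preliminaries. Steps (2) and (3) occupy Sections \ref{s:heights} and \ref{s:relation}. We prove Theorems \ref{thm:cond} and \ref{thm:ord} in Section \ref{s:bad}, and Theorem \ref{thm:index} in Section \ref{s:index}. Exact formulas for the intersection of two CM divisors on these curves can be found in \cite{LSV,Ja}; here one of the two points is arbitrary.

\subsection{Limitations and possible extensions}

These results fall short of answering Serre's question, and Theorem \ref{thm:index} is conditional. To improve on \eqref{eq:old} by the argument of Section \ref{s:index}, one would need a zero-free half-plane $\operatorname{Re}s>\theta$ with $\theta<2/3$. It is also natural to ask whether $N^{1/3}$ can be replaced by $N$ in Theorem \ref{thm:cond}. Under GRH, this would give the exponent $1+\varepsilon$ for the index.

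As reported in \cite[\S1.4]{Tu}, in December 2026 Alp\"oge announced Vojta's conjecture, together with the surjectivity of $\rho_{E,p}$ over $\Q$ for $p>2^{2^{161}}$. The announcement omits the proofs, and nothing here depends on it. It would supersede the asymptotic statements over $\Q$ above. The announced bound for $p$ grows with $[F:\Q]$, whereas Theorem \ref{thm:cond} applies to points of every degree.

\section{Preliminaries}\label{s:prelim}

Throughout, $N>1$ is prime to $6$ and $\omega=\omega(N)$. Implied constants are absolute and effective unless we say otherwise.

\subsection{Cartan algebras and modular curves}

\begin{definition}
Let $\delta$ be a quadratic non-residue modulo every prime factor of $N$. A \emph{Cartan algebra} is a conjugate in $M_2(\Z/N\Z)$ of the algebra $A_0$ generated by $\left(\begin{smallmatrix}0&\delta\\1&0\end{smallmatrix}\right)$. We write $C_{ns}^+(N)$ for the normaliser of $A_0$ in $\GL_2(\Z/N\Z)$.
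\end{definition}

This group is the product of the groups $C_{ns}^+(p^n)$ for $p^n\,\|\,N$. Its determinant is surjective, and its index is
\[
\mu=2^{-\omega}N\varphi(N).
\]
The group $C_{ns}^+(p^n)$ contains $(A_0/p^n)^\times$ with index $2$. The elements of the other coset are orthogonal to $A_0/p^n$ for the trace form; in particular they have trace zero.

\begin{definition}
Let $N=N_1N_2$ with $\gcd(N_1,N_2)=1$, and let $A$ be a Cartan algebra. We denote by $W(A)$ the group of trace-zero matrices that lie in $A$ modulo $N_1$ and are orthogonal to $A$ modulo $N_2$. We define $W'(A)$ by exchanging $N_1$ and $N_2$.
\end{definition}

Inside the trace-zero matrices, $W(A)$ and $W'(A)$ are orthogonal complements, of indices $N_1^2N_2$ and $N_1N_2^2$.

\begin{lemma}\label{lem:count}
Let $v\in M_2(\Z/N\Z)$ have trace zero, and let $m$ be the largest divisor of $N$ that divides $v$. The number of Cartan algebras $A$ with $v\in W(A)$ is at most $3^\omega\mu\, m^2/(N_1^2N_2)$.
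\end{lemma}

\begin{proof}
We may assume that $N=p^n$ and $N/m=p^r>1$. The condition concerns the primitive vector $v_0=v/m$ modulo $p^r$. The reductions of the algebras $A$ are equally distributed among the $\frac12p^{2r}(1-1/p)$ Cartan algebras modulo $p^r$, and each of these is determined by its line of trace-zero elements.

The vector $v_0$ lies on one line and is orthogonal to $p^r(1+1/p)$ lines. Since $p\ge5$, the proportion of admissible $A$ is at most $3p^{-2r}$ if $N=N_1$, and at most $3p^{-r}$ if $N=N_2$.
\end{proof}

Let $X=X_{ns}^+(N)$, with its map $j:X\to\mathbb P^1$ of degree $\mu$. Its non-cuspidal geometric points classify pairs $(E,A)$, where $A\subset\operatorname{End}(E[N])$ is a Cartan algebra. The complex ones form $\Gamma\backslash\HH$, where $\Gamma$ is the inverse image of $C_{ns}^+(N)$ in $\SL_2(\Z)$. Let $\mathcal X$ be the normalisation of $\mathbb P^1_\Z$ in $X$.

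\begin{lemma}\label{lem:fibres}
The scheme $\mathcal X$ is smooth over $\Z[1/N]$, and all its fibres are irreducible.
\end{lemma}

\begin{proof}
Over $\Z[1/N]$ it is the usual smooth coarse model, and its fibres are geometrically connected because the determinant is surjective. Now let $p^n\,\|\,N$. The scheme $\mathcal X$ is the quotient by $C_{ns}^+(N)$ of the Katz--Mazur model with full level $N$. By \cite[\S13.7]{KM}, the components of the fibre at $p$ of the latter are indexed by a point of $\mathbb P^1(\Z/p^n\Z)$ together with a prime of $\Q(\zeta_{N/p^n})$ above $p$. The factor $C_{ns}^+(p^n)$ is transitive on the first datum. The other factors are transitive on the second, through the determinant.
\end{proof}

\subsection{Galois images over $\Q$}

The following combines \cite{Se81,Ma,BPR} with \cite[Theorem 1.1 and \S2]{BFL}.

\begin{theorem}\label{thm:known}
Let $E/\Q$ be a non-CM elliptic curve and let $p>37$ be a prime for which $\rho_{E,p^\infty}$ is not surjective. Then, up to conjugacy, $\im\rho_{E,p^\infty}$ is the inverse image of $C_{ns}^+(p^{n_p})$ for some $n_p\ge1$. Moreover, at $p$ the curve $E$ has potentially good supersingular reduction and no canonical subgroup.
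\end{theorem}

We call the product of these prime powers $p^{n_p}$ the \emph{Cartan level} of $E$. Estimates like the next one underlie \eqref{eq:old}; we include a proof of the form we need.

\begin{lemma}\label{lem:index}
There is an absolute constant $C$, possibly ineffective, such that every non-CM curve $E/\Q$ of Cartan level $N\ge1$ satisfies $[\GL_2(\widehat\Z):\im\rho_E]\le C\cdot24^{\omega(N)}N^2$.
\end{lemma}

\begin{proof}
Let $G=\im\rho_E$ and $S=G\cap\SL_2(\widehat\Z)$. The index in question is $[\SL_2(\widehat\Z):S]$, and $S$ contains the commutators of $G$. Let $S_p$ be the projection of $S$ to $\SL_2(\Z_p)$, and let $U_p\subseteq S_p$ consist of the elements of $S$ that are trivial at all other primes. By Goursat's lemma,
\begin{equation}\label{eq:goursat}
S_p/U_p\ \text{ is a quotient of a closed subgroup of }\ \prod_{q\ne p}S_q/U_q .
\end{equation}

Suppose $p>37$ and $p\nmid N$. Then $S_p=\SL_2(\Z_p)$, and $\operatorname{PSL}_2(\F_p)$ is not a subquotient of $\GL_2(\Z_q)$ for $q\ne p$. Hence $U_p=\SL_2(\Z_p)$, as in \cite[Ch.~IV, \S3.4]{Se68}.

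Suppose $p^n\,\|\,N$. The curve acquires good reduction over an extension of $\Q_p$ of ramification index $e\mid12$. The inertia group of this extension acts trivially on the other Tate modules. Since there is no canonical subgroup, its image modulo $p$ consists of the $e$-th powers in a non-split Cartan subgroup \cite[\S\S1.9--1.11]{Se72}. This image contains an element of determinant $1$ and order $(p+1)/\gcd(p+1,e)$. A lift of the same order in the image of inertia has determinant $1$, so it lies in $U_p$. Therefore the order of $S_p/U_p$ divides $24p^\infty$.

This holds for every prime factor of $N$, so the product in \eqref{eq:goursat} has order prime to $p$. Hence $[S_p:U_p]\le24$.

The commutators of $\im\rho_{E,p^\infty}$ include all norm-one elements of the $p$-adic Cartan subgroup. For $k\ge n$, commutators of Cartan elements with elements of $1+p^kM_2(\Z_p)$ supply the directions orthogonal to the Cartan algebra at level $p^k$. Thus $S_p$ contains the norm-one torus and the congruence subgroup of level $p^n$. Its index in $\SL_2(\Z_p)$ is therefore at most $p^{2n}$.

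Finally, the projection of $G$ to $\prod_{q\le37}\GL_2(\Z_q)$ has level bounded independently of $E$ \cite{BELOV}. It is one of finitely many open subgroups, so its commutator subgroup has bounded index in $\prod_{q\le 37}\SL_2(\Z_q)$. Multiplying these bounds gives the lemma.
\end{proof}

\section{From heights to intersection numbers}\label{s:heights}

In Sections \ref{s:heights}--\ref{s:bad} we fix $E/F$ as in Theorem \ref{thm:cond}, with corresponding point $x\in X(F)$, and we set
\[
d=[F:\Q],\qquad B=h+\log N>1.
\]
Let $P=\sum_{\sigma:F\to\C}\sigma(x)$, a divisor of degree $d$ defined over $\Q$. Let $\xi$ be $1/\mu$ times the class of a fibre of $j$. For a divisor $Z$ on $X_{\overline\Q}$ with rational coefficients, put
\[
\Phi(Z)=\frac1d\,\big\langle P-d\xi,\ Z-(\deg Z)\xi\big\rangle ,
\]
where the N\'eron--Tate pairing is normalised as in \eqref{eq:neron} below. The map $\Phi$ is linear and vanishes on principal divisors. It vanishes on the cusps by the Manin--Drinfeld theorem.

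By a \emph{CM divisor} we mean a divisor $Z=\sum n_z[z]$, defined over $\Q$ and supported on CM points, with $n_z\in\Q_{\ge0}$. Writing $\overline Z$ for its closure in $\mathcal X$, we set
\[
I(Z)=\frac1d\sum_{\lambda\nmid6N}\operatorname{ord}_\lambda(x^*\overline Z)\log\Nm\lambda\ \ge0,
\qquad
\|Z\|=\sum_{z\in X(\C)} n_z\big(B+\log^+|j(z)|\big).
\]

\begin{proposition}\label{prop:mumford}
There is an absolute constant $C$ such that every CM divisor satisfies
\[
I(Z)+\Phi(Z)\le C\|Z\|/\mu .
\]
\end{proposition}

We begin with the archimedean estimate. Let $k^\Gamma_t(z,w)>0$ be the heat kernel of $\Gamma\backslash\HH$, whose volume is $V=\pi\mu/3$, and define
\[
g_\Gamma(z,w)=2\pi\int_0^\infty\Big(k_t^\Gamma(z,w)-\frac1V\Big)\,dt .
\]
This is the automorphic Green function. It is symmetric and square-integrable in each variable. At a non-elliptic point $z$ its singularity is $-\log|z-w|$. We write $k^1_t$ and $g_1$ for the same functions on $\SL_2(\Z)\backslash\HH$. Unfolding gives
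\begin{equation}\label{eq:dist}
\sum_{\gamma\in\Gamma\backslash\SL_2(\Z)}g_\Gamma(\gamma z,w)=g_1(z,w).
\end{equation}

\begin{lemma}\label{lem:green}
Put $J=\log^+|j(z)|+\log^+|j(w)|$. For an absolute constant $C$,
\[
g_\Gamma(z,w)\ge-\frac C\mu(\log N+J),\qquad g_1(z,w)\le-\log|j(z)-j(w)|+J+C.
\]
\end{lemma}

\begin{proof}
Let $y(z)\ge\sqrt3/2$ be the largest imaginary part in the $\SL_2(\Z)$-orbit of $z$, so that $y(z)\ll1+\log^+|j(z)|$. The number of $\gamma\in\SL_2(\Z)$ moving $z$ by a distance at most $r$ is $O(y(z)e^r)$ \cite[Lemma 2.11]{Iw}. Hence $k_1^\Gamma(z,z)\le k_1^1(z,z)\ll y(z)$.

By Selberg's theorem \cite{Sel}, the Laplacian is at least $3/16$ on the orthogonal complement of the constants. The semigroup law and Cauchy--Schwarz then give
\[
\Big|k^\Gamma_t(z,w)-\frac1V\Big|\ll e^{-3(t-1)/16}\sqrt{y(z)y(w)}\qquad(t\ge1).
\]
Take $t_0=1+6\log(2\mu\, y(z)y(w))$. The integral over $t\ge t_0$ is $O(1/\mu)$. By positivity of the heat kernel, the integral over $t\le t_0$ is at least $-t_0/V$. This proves the first bound.

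For the second, let $\|\Delta(z)\|=|\Delta(z)|(\im z)^6$, with $\Delta$ the modular discriminant. Then
\[
g_1(z,w)=-\log|j(z)-j(w)|-\log\|\Delta(z)\|-\log\|\Delta(w)\|+\text{constant},
\]
because the difference of the two sides is harmonic and square-integrable in each variable. It remains to note that $-\log\|\Delta(z)\|\le\log^+|j(z)|+O(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mumford}]
We use Mumford's local intersection numbers $(\ \cdot\ )_\ell$ for closures of divisors in the normal surface $\mathcal X$ \cite{Mu61}. They are computed on a resolution, after adding exceptional components to make the divisors orthogonal to all exceptional curves. They satisfy the projection formula, and are non-negative on effective divisors with no common component.

By Lemma \ref{lem:fibres}, each fibre of the resolution has only one non-exceptional component. So a divisor of degree zero, corrected in this way, is orthogonal to every vertical curve. N\'eron's formula \cite{Gr} for disjoint divisors of degree zero therefore reads
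\begin{equation}\label{eq:neron}
-\langle D_1,D_2\rangle=\sum_\ell(D_1\cdot D_2)_\ell\log\ell+u(D_2).
\end{equation}
Here $u$ is harmonic on $X(\C)$ away from $D_1$. At a point of multiplicity $n$ in $D_1$, with local parameter $s$, it has singularity $-n\log|s|$.

Choose a non-CM value $b\in\Q$ with $b\neq j(E)$, and take
\[
D_1=P-\frac1\mu\, j^*j_*P,\qquad D_2=Z-\frac{\deg Z}{\mu}\,j^*(b).
\]
These are disjoint because $E$ has no CM. We may take $u=g_\Gamma(D_1,\cdot)$: near each cusp it is harmonic and square-integrable, hence bounded.

Since $j_*D_1=0$, the projection formula and \eqref{eq:dist} show that $j^*(b)$ contributes nothing to \eqref{eq:neron}. The same two facts give
\begin{align*}
-d\,\Phi(Z)={}&\sum_\ell(P\cdot Z)_\ell\log\ell+g_\Gamma(P,Z)\\
&-\frac1\mu\Big[\sum_\ell(j_*P\cdot j_*Z)_\ell\log\ell+g_1(j_*P,j_*Z)\Big].
\end{align*}
The first sum is at least $d\,I(Z)$, as the terms with $\ell\mid 6N$ are non-negative. By Lemma \ref{lem:green}, $g_\Gamma(P,Z)\ge-Cd\|Z\|/\mu$.

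The numbers $j(z)$ are algebraic integers. By the product formula, the sum inside the brackets thus equals
\[
\sum_{\sigma,z}n_z\log|\sigma j(E)-j(z)|+(\deg Z)\Big(dh-\sum_\sigma\log^+|\sigma j(E)|\Big).
\]
Adding the upper bound for $g_1$, we find that the bracket is at most $Cd\|Z\|$. The proposition follows.
\end{proof}

\section{From modularity to a relation among CM divisors}\label{s:relation}

Let $\Lambda_0$ be the lattice of trace-zero matrices in $M_2(\Z)$, with quadratic form $Q=\det$ and bilinear form $(v,w)=-\tr(vw)$. It is even, of signature $(1,2)$, and has index $2$ in its dual
\[
\Lambda_0^\vee=\{u-\tfrac12\tr u : u\in M_2(\Z)\}.
\]
We identify $\HH$ with the set of positively oriented complex structures on $\R^2$, on which $\SL_2(\Z)$ acts by conjugation. A vector $v$ with $Q(v)>0$ commutes with exactly one of them, which we call $z(v)$.

We need Borcherds's version of the Gross--Kohnen--Zagier theorem \cite[Theorem 4.5]{Bo}, completed by \cite{Mc}; see also \cite{YZZ}. Borcherds uses the form $-Q$. The constant term of his series is a multiple of the Hodge class, which is torsion on an open modular curve.

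\begin{theorem}[Borcherds]\label{thm:gkz}
Let $\Lambda\subseteq\Lambda_0$ have finite index, and let $\Gamma_1\subset\SL_2(\Z)$ be a torsion-free congruence subgroup that preserves $\Lambda$ and acts trivially on $\Lambda^\vee/\Lambda$. For $\beta\in\Lambda^\vee/\Lambda$ and $t>0$, let $Z(t,\beta)$ be the divisor on the affine curve $\Gamma_1\backslash\HH$ whose pull-back to $\HH$ is
\[
\sum_{v\in\beta+\Lambda,\ Q(v)=t}[z(v)].
\]
For every homomorphism $\Psi:\operatorname{Pic}(\Gamma_1\backslash\HH)\to\R$, the series $\phi_\beta(\tau)=\sum_{t>0}\Psi(Z(t,\beta))e^{2\pi it\tau}$ are the components of a holomorphic modular form of weight $3/2$ for the Weil representation of $\Lambda$. In particular,
\[
\phi_0(-1/\tau)=\frac{e^{\pi i/4}\,\tau^{3/2}}{\sqrt{|\Lambda^\vee/\Lambda|}}\sum_\beta\phi_\beta(\tau).
\]
\end{theorem}

For signature $(b^+,b^-)$, the root of unity in the Weil representation is $e^{\pi i(b^--b^+)/4}$. For $\tau=iM$ we have $e^{\pi i/4}\tau^{3/2}=-M^{3/2}$. This minus sign is what makes the argument work.

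Fix a coprime factorisation $N=N_1N_2$, and put
\[
\Lambda=\{v\in\Lambda_0: v\bmod N\in W(A_0)\},\qquad
\Lambda'=\{v\in\Lambda_0^\vee: v\bmod N\in W'(A_0)\}.
\]
Both lattices are stable under $\Gamma$. We have $\Lambda^\vee=N^{-1}\Lambda'$ and $|\Lambda^\vee/\Lambda|=2N_1^4N_2^2$. For $t>0$ define
\[
Z(t)=\sum_{v\in\Gamma\backslash\Lambda,\ Q(v)=t}\frac{[z(v)]}{|\Gamma_v/\{\pm1\}|},
\]
where $\Gamma_v$ is the stabiliser of $v$. Define $Z'(t)$ in the same way from $\Lambda'$.

The coefficient of a point $(E_0,A)$ in $Z(t)$ is the number of endomorphisms of $E_0$ of trace $0$ and degree $t$ whose action on $E_0[N]$ lies in $W(A)$, divided by $|\operatorname{Aut}(E_0,A)/\{\pm1\}|\le3$. There is a similar description of $Z'(t)$, using the elements $u-\frac12\tr u$ with $u\in\operatorname{End}(E_0)$. Both divisors are thus Galois-stable, and are CM divisors in the sense of Section \ref{s:heights}.

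\begin{proposition}\label{prop:relation}
For every $M>0$,
\[
\sum_{t>0}e^{-2\pi t/M}\,\Phi(Z(t))+\frac{M^{3/2}}{\sqrt2\,N_1^2N_2}\sum_{t>0}e^{-2\pi tM/N^2}\,\Phi(Z'(t))=0 .
\]
\end{proposition}

\begin{proof}
Take $\Gamma_1=\Gamma(4N^2)$, with projection $f:\Gamma_1\backslash\HH\to\Gamma\backslash\HH$. Since $\Phi$ vanishes on principal divisors and on cusps, $\Phi\circ f_*$ is a homomorphism on the Picard group over $\overline\Q$. Extend it arbitrarily to the Picard group over $\C$. We have
\[
f_*Z(t,0)=(\deg f)Z(t),\qquad \sum_\beta f_*Z(t/N^2,\beta)=(\deg f)Z'(t).
\]
Now apply Theorem \ref{thm:gkz} with $\tau=iM$.
\end{proof}

\begin{lemma}\label{lem:size}
For $1\le M\le N^2$,
\[
\sum_te^{-2\pi t/M}\|Z(t)\|\ll\frac{4^\omega\mu BM^{3/2}}{N_1^2N_2},\qquad
\sum_te^{-2\pi t/M}\|Z'(t)\|\ll\frac{4^\omega\mu BM^{3/2}}{N_1N_2^2}.
\]
\end{lemma}

\begin{proof}
Up to sign, the $\SL_2(\Z)$-classes of vectors $v\in\Lambda_0^\vee$ with $Q(v)>0$ correspond to the reduced binary quadratic forms $(a,b,c)$ of discriminant $-4Q(v)$. If $Q(v)\le T$, then $a\ll\sqrt T$. For each $a$ there are $O(T)$ such forms, and each has $\log^+|j(z(v))|\ll\sqrt T/a$. Partial summation gives, for $0<Y\le N^2$,
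\[
\Sigma(Y):=\sum_{v}e^{-2\pi Q(v)/Y}\big(B+\log^+|j(z(v))|\big)\ll Y^{3/2}\big(B+\log(2+Y)\big)\ll Y^{3/2}B,
\]
where $v$ runs over these classes.

The number $\|Z(t)\|$ depends only on $j_*Z(t)$. The weight with which the class of $v$ contributes to $j_*Z(t)$ is at most the number of Cartan algebras $A$ with $v\in W(A)$. We apply Lemma \ref{lem:count} and write $v=mw$, with $m\mid N$ and $w\in\Lambda_0^\vee$. The first sum in the statement is then at most
\[
\frac{3^\omega\mu}{N_1^2N_2}\sum_{m\mid N}m^2\,\Sigma(M/m^2)\ll\frac{3^\omega\mu BM^{3/2}}{N_1^2N_2}\sum_{m\mid N}\frac1m .
\]
The last sum is at most $(5/4)^\omega$. Exchanging $N_1$ and $N_2$ gives the second estimate.
\end{proof}

\begin{proposition}\label{prop:key}
For $1\le M\le N^2$,
\[
\sum_{t>0}e^{-2\pi t/M}I(Z(t))\ll4^\omega B\Big(1+\frac{M^{3/2}}{N_1^2N_2}\Big).
\]
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:mumford} to every $Z(t)$ and $Z'(t)$, and add the inequalities with the positive weights of Proposition \ref{prop:relation}. The terms involving $\Phi$ converge absolutely and sum to zero. The terms $I(Z'(t))$ are non-negative and can be dropped. By Lemma \ref{lem:size}, used at $M$ and at $N^2/M$, the right-hand side is
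\[
\ll4^\omega B\Big(\frac{M^{3/2}}{N_1^2N_2}+\frac{M^{3/2}}{N_1^2N_2}\cdot\frac{(N^2/M)^{3/2}}{N_1N_2^2}\Big).
\]
The second summand in the parentheses equals $1$.
\end{proof}

\section{From CM divisors to primes of bad reduction}\label{s:bad}

Let $A\subset\operatorname{End}(E[N])$ be the Galois-stable Cartan algebra defining $x$. For a prime $\lambda\nmid 6N$ of potentially good reduction, choose a place of $\overline F$ above it. Let $\widetilde E$ be the resulting elliptic curve over the algebraic closure of the residue field. Reduction identifies $E[N]$ with $\widetilde E[N]$.

\begin{lemma}\label{lem:meet}
Suppose that $\widetilde E$ has an endomorphism $v$ of trace $0$ and degree $t>0$ whose action on $\widetilde E[N]$ lies in $W(A)$. Then $\operatorname{ord}_\lambda(x^*\overline{Z(t)})\ge1/3$.
\end{lemma}

\begin{proof}
By Deuring's lifting theorem \cite[Ch.~13, \S5]{LaE}, the pair $(\widetilde E,v)$ lifts to a pair $(E_0,v_0)$ in characteristic zero. Transport $A$ to $E_0[N]\cong\widetilde E[N]$. We obtain a point of $X$ that has the same reduction as $x$ and has coefficient at least $1/3$ in $Z(t)$. The closure of its Galois orbit is an effective Cartier divisor on $\mathcal X[1/6N]$, and its pull-back by $x$ contains $\lambda$.
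\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cond}]
Let $\lambda\nmid6N$ belong to $\Bad(E)$.

Suppose first that $k=-\operatorname{ord}_\lambda j(E)>0$. By the theory of the Tate curve, $C_{ns}^+(N)$ contains a conjugate of $\left(\begin{smallmatrix}1&k\\0&1\end{smallmatrix}\right)$. This element has odd order, so it lies in the Cartan algebra. That algebra is a direct summand of $M_2(\Z/N\Z)$ and has no non-zero nilpotents modulo any $p\mid N$, so $N\mid k$. These primes therefore contribute at most $h/N$.

Suppose now that the reduction is potentially good. Inertia acts on $E[N]$ through a subgroup of $\operatorname{Aut}(\widetilde E)$ \cite[\S5.6]{Se72}. Since no quadratic twist has good reduction, this subgroup contains an automorphism $u$ of order $3$ or $4$, which normalises $A$.
\begin{itemize}
\item If $u$ has order $3$, then $u\in A$. The endomorphism $v=2u+1$ has trace $0$ and degree $3$, and lies in $W(A)$ for $(N_1,N_2)=(N,1)$.
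\item If $u$ has order $4$, then $v=u$ has trace $0$ and degree $1$. Modulo each $p^n\,\|\,N$, it lies in $A$ or is orthogonal to $A$. So $v\in W(A)$ for a suitable factorisation $N=N_1N_2$.
\end{itemize}

Fix one of the $2^\omega$ factorisations, and let $\mathcal S$ be the set of primes assigned to it. Take $M=N^{2/3}$. For each $\lambda\in\mathcal S$, Lemma \ref{lem:meet} applies to all the multiples $kv$ with $1\le k\le N^{1/3}$. Their degrees are distinct and at most $3M$. Hence
\[
\frac{e^{-6\pi}}3\,\lfloor N^{1/3}\rfloor\cdot\frac1d\sum_{\lambda\in\mathcal S}\log\Nm\lambda\ \le\ \sum_te^{-2\pi t/M}I(Z(t))\ \ll\ 4^\omega B,
\]
by Proposition \ref{prop:key} and the inequality $M^{3/2}=N\le N_1^2N_2$. Summing over the factorisations completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ord}]
Take $(N_1,N_2)=(N,1)$ and $M=N^{4/3}$. The primes dividing $6N$ contribute $O(\log N)$. Let $\ell$ be any other prime in the sum, and let $\pi$ be the Frobenius endomorphism of the reduction at $\ell$.

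We have $0<|a_\ell(E)|\le2N^{2/3}<N$. Thus $\pi$ normalises $A$ and has non-zero trace modulo $N$, so it lies in $A$. Lemma \ref{lem:meet} applies to $v=2\pi-a_\ell(E)$, whose degree $4\ell-a_\ell(E)^2$ is positive and at most $4M$. The prime $\ell$ therefore contributes at least $\frac13e^{-8\pi}\log\ell$ to the left-hand side of Proposition \ref{prop:key}. The right-hand side is $O(B)$.
\end{proof}

\section{The index of the adelic image}\label{s:index}

We combine Theorem \ref{thm:cond} with Serre's argument from \cite[\S8]{Se81}. We use the following form of Chebotarev's theorem \cite[Th\'eor\`eme 6]{Se81}.

\begin{theorem}[Lagarias--Odlyzko, Serre]\label{thm:cheb}
Assume GRH. Let $K/\Q$ be a Galois extension of degree $n>1$, unramified outside a finite set $\mathcal S$ of primes. Every conjugacy class of its Galois group is the Frobenius class of a prime $\ell\notin\mathcal S$ with
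\[
\ell\ll n^2\Big(\log n+\sum_{q\in\mathcal S}\log q\Big)^2 .
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:index}]
Let $N$ be the Cartan level of $E$. By Lemma \ref{lem:index} we may assume $N>1$. Let $R$ be the product of the primes in $\Bad(E)$ that do not divide $6N$.

After a quadratic twist, we may assume that $E$ has good reduction outside $6NR$. The twist preserves $h$, the inclusion $\im\rho_{E,N}\subseteq C_{ns}^+(N)$, and the surjectivity of $\rho_{E,q}$ for all primes $q>37$ not dividing $N$. Let $q$ be the least such prime, so that $q\ll\log N$.

For $p\mid N$, let $\chi_p$ be the quadratic character of $\operatorname{Gal}(\overline\Q/\Q)$ given by the quotient of $C_{ns}^+(p)$ by the Cartan subgroup. A complex conjugation $c$ has eigenvalues $1$ and $-1$, so $\chi_p(c)=-1$. The commutator subgroup of $\operatorname{Gal}(\overline\Q/\Q)$ is killed by every $\chi_p$ and maps onto $\SL_2(\F_q)$. Multiplying $c$ by a suitable element of it, we obtain $\sigma$ with
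\[
\chi_p(\sigma)=-1\ \text{ for all }p\mid N,\qquad \tr\rho_{E,q}(\sigma)\ne0 .
\]

Let $K$ be the compositum of $\Q(E[q])$ and the quadratic fields cut out by the $\chi_p$. It is unramified outside $6qNR$, and its degree is at most $2^\omega q^4\ll_\varepsilon N^\varepsilon$. Theorem \ref{thm:cheb} gives a prime $\ell\nmid6qNR$ in the class of $\sigma$ with
\[
\sqrt\ell\ll_\varepsilon N^\varepsilon(1+\log R).
\]
The Frobenius at $\ell$ lies outside the Cartan subgroup modulo each $p^n\,\|\,N$, so $N\mid a_\ell(E)$. On the other hand, $a_\ell(E)\not\equiv0\pmod q$. Hasse's bound and Theorem \ref{thm:cond} now give, for every $\varepsilon>0$,
\[
N\le2\sqrt\ell\ll_\varepsilon N^\varepsilon\big(1+hN^{-1/3}\big).
\]
Hence $N\ll_\varepsilon(h+1)^{3/4+\varepsilon}$, with an effective constant. Every non-surjective prime $p>37$ divides $N$, which proves the second assertion. The first follows from Lemma \ref{lem:index}, applied to the original curve.
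\end{proof}

\end{document}
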